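\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\op}{\operatorname}
\newcommand{\Inv}{\op{Inv}}
\newcommand{\wt}{\op{wt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Saturation factors for Demazure characters of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In classical type, the weights of a Demazure module are exactly the lattice points of its weight polytope. We ask whether this remains true, up to a uniform dilation, for a symmetrizable Kac--Moody algebra. We prove that such a saturation factor exists when every proper subdiagram of the Dynkin diagram is of finite type. We prove that none exists when the diagram is connected and has two minimal subdiagrams of infinite type. In simply-laced type, every nonzero submonoid of $\N$ occurs as the set of dilations that turn some lattice point into a weight, and deciding whether a weight occurs is NP-complete.
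\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex symmetrizable Kac--Moody algebra, with Borel subalgebra $\mathfrak b$, Weyl group $W$ and root lattice $Q$. A dominant integral weight $\lambda$ and an element $w\in W$ determine the \emph{Demazure module} $V_\lambda^w=U(\mathfrak b)v_{w\lambda}$, a finite-dimensional subspace of the irreducible module $V_\lambda$. Its \emph{weight polytope} $P_\lambda^w$ is the convex hull of its weights. By a \emph{lattice point} of $P_\lambda^w$ we mean a point that lies in $\lambda+Q$.

Which lattice points are weights? For $GL_n$ all of them are, as was conjectured by Monical, Tokcan and Yong \cite{MTY} and proved by Fink, M\'esz\'aros and St.~Dizier \cite{FMSD}. Besson, Jeralds and Kiers \cite{BJK} proved this \emph{saturation} property in all classical types and in types $F_4$ and $G_2$, and conjectured it in type $E$. A verification for $E_6$ is reported in \cite{BJKred}. The same authors studied the polytopes in affine type \cite{BJKaff}, and Ye \cite{Ye} proved saturation for Bruhat interval polytopes in type $A$.

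For a general Kac--Moody algebra it is natural to allow a dilation.

\begin{definition}
A positive integer $N$ is a \emph{saturation factor} for $\mathfrak g$ if $V_{N\lambda}^w(N\mu)\ne0$ for all $\lambda$, all $w$, and all lattice points $\mu$ of $P_\lambda^w$.
\end{definition}

For tensor products the analogous factor exists in finite type \cite{KM} and in untwisted affine type \cite{Res}. For Demazure modules the issue is uniformity in $w$, which now ranges over an infinite group. Call a subdiagram of the Dynkin diagram \emph{finite} or \emph{infinite} according as its Weyl group is. Our main result is the following.

\begin{theorem}\label{main}
Suppose that the Dynkin diagram of $\mathfrak g$ is connected.
\begin{enumerate}
\item If every proper subdiagram is finite, then $\mathfrak g$ has a saturation factor.
\item If there are two distinct minimal infinite subdiagrams, then $\mathfrak g$ has no saturation factor. More precisely, for every $N$ there are $\lambda$, $w$ and a lattice point $\mu$ in the relative interior of $P_\lambda^w$ such that
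$$V_{n\lambda}^w(n\mu)=0\qquad\text{for } n=1,\dots,N.$$
\end{enumerate}
\end{theorem}

Part (1) covers the finite, affine and strictly hyperbolic types. Part (2) covers, for example, every connected diagram with two edges satisfying $a_{ij}a_{ji}\ge4$. It also covers every connected simply-laced diagram with two independent cycles or with a vertex of degree at least five.

Our second result says that the failure of saturation can be arbitrary.

\begin{theorem}\label{universal}
\begin{enumerate}
\item Let $M$ be a nonzero submonoid of $\N$. There are a simply-laced Kac--Moody algebra, a Demazure module $V_\lambda^w$ and a lattice point $\mu$ of $P_\lambda^w$ such that
$$V_{n\lambda}^w(n\mu)\neq0\iff n\in M.$$
\item The following problem is NP-complete: given a simply-laced Dynkin diagram, a reduced word for $w$, and the coordinates of $\lambda$ and $\lambda-\mu$ in binary, decide whether $V_\lambda^w(\mu)\ne0$.
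\end{enumerate}
\end{theorem}

This contrasts with type $A$, where saturation is the source of efficient nonvanishing tests; see \cite{ARY}.

The classification in Theorem \ref{main} is not complete. It leaves open the diagrams whose only minimal infinite subdiagram is proper, such as $E_{10}$. The factor in part (1) is not optimized, and nothing here settles the conjecture of \cite{BJK} for $E_7$ and $E_8$.

Section \ref{DemMod} relates weights to the monoid generated by the inversions of $w$. Section \ref{factor} proves Theorem \ref{main}(1). It follows root strings down a reduced word, an idea taken from \cite{BJK}; the new ingredient is a bound on denominators that does not depend on the word. Section \ref{gaps} proves Theorem \ref{main}(2) by constructing facets that are separated from all remaining weights by a wide gap. Section \ref{univ} proves Theorem \ref{universal}.

\section{Notation}\label{Notation}

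We follow \cite{Kac}. Let $S$ be the set of vertices of the Dynkin diagram and put $r=|S|$. The simple roots $\alpha_i$ and coroots $\alpha_i^\vee$ satisfy $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, and $(\,,)$ is the invariant form. We write $x_i\in Q^*=\op{Hom}(Q,\Z)$ for the basis dual to the simple roots, $\op{ht}=\sum x_i$ for the height, and $\N$ for the nonnegative integers. A subset $I\subseteq S$ is identified with the subdiagram it spans. It has a root lattice $Q_I$ and a Weyl group $W_I$.

For $w\in W$, let $\Inv(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$. If $w=s_{i_1}\cdots s_{i_l}$ is reduced, these are the roots $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Let $M_w\subseteq Q$ be the monoid they generate.

A minimal infinite subdiagram $I$ is connected, and is of one of two kinds; see \cite[Chapters 4--6]{Kac} and \cite[\S6.8]{Hum}.
\begin{enumerate}[label=(\alph*)]
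\item \emph{Affine.} There is a null root $\delta$, fixed by $W_I$, with all coordinates positive. For some $m\ge1$ the real roots form finitely many full cosets of $\Z m\delta$. The group $W_I$ contains the translations $\alpha\mapsto\alpha-(\alpha,\xi)\delta$, for $\xi$ in a lattice of full rank in $(Q_I\otimes\R)/\R\delta$.
\item \emph{Strictly hyperbolic.} The form on $Q_I\otimes\R$ has signature $(|I|-1,1)$. On one sheet $\HH$ of the hyperboloid $(p,p)=-1$, the inequalities $(p,\alpha_i)\ge0$ cut out a compact simplex, which is a fundamental chamber for $W_I$.
\end{enumerate}

\section{Recollections on Demazure modules}\label{DemMod}

Suppose $w=s_iw'>w'$. Then $V_\lambda^w$ contains $V_\lambda^{w'}$ and is stable under the $\mathfrak{sl}_2$ attached to $\alpha_i$. Its character is obtained from that of $V_\lambda^{w'}$ by the Demazure operator for $\alpha_i$ \cite[Chapter 8]{Kum}. Only the weights $\nu$ with $\langle\nu,\alpha_i^\vee\rangle\ge0$ contribute positive terms, so
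\begin{equation}\label{strings}
\wt(V_\lambda^w)=\{\nu-c\alpha_i:\ \nu\in\wt(V_\lambda^{w'}),\ c\in\Z,\ 0\le c\le\langle\nu,\alpha_i^\vee\rangle\}.
\end{equation}
The polytope $P_\lambda^w$ is $s_i$-stable and contains $P_\lambda^{w'}$. Together with \eqref{strings}, this gives
\begin{equation}\label{segments}
P_\lambda^w=\{\nu-c\alpha_i:\ \nu\in P_\lambda^{w'},\ c\in\R,\ 0\le c\le\langle\nu,\alpha_i^\vee\rangle\},
\end{equation}
since the right side is convex.

Near the vertex $w\lambda$ the weights are governed by $M_w$.

\begin{lemma}\label{vertex}
Let $\gamma\in Q$ be a nonnegative real combination of $\Inv(w)$. Suppose $\langle\lambda,\alpha_i^\vee\rangle>\op{ht}(-w^{-1}\gamma)$ for all $i$. Then $\mu=w\lambda+\gamma$ is a lattice point of $P_\lambda^w$, and for every $n\ge1$,
$$V_{n\lambda}^w(n\mu)\ne0\iff n\gamma\in M_w.$$
If $\gamma$ is a combination of $\Inv(w)$ with all coefficients positive, then $\mu$ is in the relative interior of $P_\lambda^w$.
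\end{lemma}

\begin{proof}
Let $\mathfrak n_w$ be the subalgebra spanned by the root spaces of $\Inv(w)$. The other positive root spaces kill $v_{w\lambda}$, so $V_\lambda^w=U(\mathfrak n_w)v_{w\lambda}$. The weights of $U(\mathfrak n_w)$ form the set $M_w$. The kernel of $U(\mathfrak n^-)\to V_\lambda$ is the left ideal generated by the elements $f_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ \cite[Corollary 10.4]{Kac}, so it vanishes in weight $w^{-1}\gamma$. Since $w^{-1}\mathfrak n_w\subseteq\mathfrak n^-$, the map $U(\mathfrak n_w)\to V_\lambda^w$ is bijective in weight $\gamma$. The same argument applies to $n\lambda$ and $n\gamma$, which proves the equivalence.

Write $\gamma=\sum c_\beta\beta$. For $\beta\in\Inv(w)$, the point $s_\beta w\lambda=w\lambda+m_\beta\beta$ is a weight of $V_\lambda^w$, and
$$m_\beta\ge\min_i\langle\lambda,\alpha_i^\vee\rangle>\op{ht}(-w^{-1}\gamma)\ge\textstyle\sum c_\beta.$$
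Hence $\mu$ is a convex combination of $w\lambda$ and the points $s_\beta w\lambda$. These points span $P_\lambda^w$ affinely, which gives the last assertion.
\end{proof}

\section{Existence of a saturation factor}\label{factor}

\subsection{Faces}
Fix a reduced word $w=s_{i_1}\cdots s_{i_l}$ and a real linear functional $x$ on $Q\otimes\R$. We extend $x$ to all weights in any way. We describe the face of $P_\lambda^w$ on which $x$ is minimal by a variant of the numbers game \cite[\S4.3]{BB}.

An \emph{$x$-play} is a sequence $u_0=e,u_1,\dots,u_l$ in $W$ such that, with $\beta_k=u_{k-1}\alpha_{i_k}$,
$$u_k=\begin{cases}u_{k-1}s_{i_k}&\text{if }x(\beta_k)>0,\\ u_{k-1}&\text{if }x(\beta_k)<0,\\ \text{either of these}&\text{if }x(\beta_k)=0.\end{cases}$$
In the last case we call $\beta_k$ a \emph{zero root}. Let $U(x)$ be the set of endpoints $u_l$ of $x$-plays.

In two $x$-plays, the elements $u_k$ differ on the left by a product of reflections in the zero roots among $\beta_1,\dots,\beta_k$. Thus $u_k^{-1}x$ and $x(\beta_k)$ do not depend on the play, and neither does $\beta_k$ modulo the span of the earlier zero roots. We call $x$ \emph{tight} if it is a primitive element of $Q^*$ and the zero roots span its kernel.

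\begin{lemma}\label{face}
The face of $P_\lambda^w$ on which $x$ is minimal is $\op{conv}\{u\lambda:u\in U(x)\}$.
\end{lemma}

\begin{proof}
Put $i=i_1$ and $w'=s_iw$, and let $F(y)$ be the face of $P_\lambda^{w'}$ on which $y$ is minimal. By \eqref{segments}, the face in question is $s_iF(s_ix)$ if $x(\alpha_i)>0$. It is $F(x)$ if $x(\alpha_i)<0$, and it is the convex hull of $F(x)\cup s_iF(x)$ if $x(\alpha_i)=0$. The lemma follows by induction on $l$.
\end{proof}

\subsection{A uniform bound}

\begin{proposition}\label{bound}
Suppose every proper subdiagram is finite. There is a constant $C$, independent of the word, such that $x(\alpha_i)\le C$ whenever $x$ is tight and some $u\in U(x)$ satisfies $u^{-1}\alpha_i>0$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $\mathfrak g$ alone. We may assume $x(\alpha_i)>0$.

Consider the play that reflects at a zero root exactly when that root is not in the span of the earlier zero roots. Let $v$ be its endpoint. The zero roots at which it reflects are linearly independent, so a small perturbation of $x$ is positive on all the roots $\beta_k$ at which it reflects. No two of these roots are then opposite. Hence the play crosses no wall twice, and these roots form $\Inv(v)$. We conclude that
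\begin{equation}\label{v}
x\ge0\text{ on }\Inv(v),\qquad Z:=\Inv(v)\cap\ker x\text{ spans }\ker x,\qquad v^{-1}x=u^{-1}x.
\end{equation}

In finite type the roots span only finitely many hyperplanes, and we are done.

\emph{Affine type.} If $x(\delta)=0$, then $\ker x$ is spanned by $\delta$ and real roots. There are finitely many such hyperplanes.

Suppose $x(\delta)>0$, and let $\beta\in Z$. The root $\beta-m\delta$ is not in $\Inv(v)$, by \eqref{v}, although $v^{-1}$ sends it to a negative root. So it is negative. This confines $Z$, and therefore $x$, to a finite set.

Suppose $x(\delta)<0$, and let $\beta\in Z$. Now $\beta+m\delta\notin\Inv(v)$, so $v^{-1}\beta<0<v^{-1}\beta+m\delta$. This confines $y=v^{-1}x=u^{-1}x$ to a finite set. Since $y(\delta)<0$, the functional $y$ is bounded above on positive real roots. Hence $x(\alpha_i)=y(u^{-1}\alpha_i)$ is bounded.

\emph{Strictly hyperbolic type.} Identify $x$ with a vector by means of the form. A cocompact group moves any null vector arbitrarily close to $0$, while $W$ preserves the lattice $Q^*$. Therefore $(x,x)\ne0$.

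Fix an interior point $p_0$ of the fundamental chamber. Let $\sigma\subset\HH$ be a generic geodesic segment from the fundamental chamber to its translate by $v$. It passes through chambers $g_0=e,g_1,\dots,g_t=v$, and crosses the walls of the roots $\gamma_1,\dots,\gamma_t$ that form $\Inv(v)$. By \eqref{v}, for any $p$ in the closed fundamental chamber,
\begin{equation}\label{monotone}
(x,g_0p)\ge(x,g_1p)\ge\dots\ge(x,g_tp).
\end{equation}
For $p=p_0$, the $k$-th drop is at least a fixed positive multiple of $x(\gamma_k)$.

\emph{Step 1: the walls of $Z$ all meet one ball of bounded radius.} If $(x,x)<0$, they have a common point. Suppose $(x,x)>0$, and put $\hat x=x/\sqrt{(x,x)}$. The walls of $Z$ are perpendicular to the hyperplane $x^\perp\subset\HH$ and meet $\sigma$. They therefore meet the orthogonal projection of $\sigma$ to $x^\perp$, and it suffices to bound the length of this projection.

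A geodesic segment that stays at distance at least $1$ from a hyperplane has a projection of bounded length. So we need only bound the length of the subsegment $\sigma'$ lying within distance $1$ of $x^\perp$. Along $\sigma'$ the numbers $(\hat x,g_kp_0)$ are bounded. By \eqref{monotone}, the sum of the $\hat x(\gamma_k)$ along $\sigma'$ is bounded.

Choose $L$ greater than the length of every element of every proper standard parabolic subgroup. Any $L$ consecutive letters of a reduced word include all of $S$, so any $L$ consecutive roots $\gamma_k$ span $Q\otimes\R$. Up to $W$ there are finitely many such $L$-tuples. Since $(\hat x,\hat x)=1$, the sum of the nonnegative numbers $\hat x(\gamma_k)$ over such a tuple is at least a fixed positive constant. Thus $\sigma'$ meets a bounded number of chambers, as required.

\emph{Step 2: for some $k$, the vector $g_k^{-1}x$ lies in a fixed finite set.} By Step 1, after translation by an element of $W$ the pair $(Z,x)$ is one of finitely many pairs. For each such pair, every geodesic segment that meets all the walls of $Z$ passes within bounded distance of $p_0$. Otherwise a sequence of such segments would leave every compact set, and a subsequence would converge to a single boundary point. That point would lie on all the walls of $Z$, giving a null vector proportional to $x$. This is impossible, and Step 2 follows.

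\emph{Step 3: conclusion.} Put $h=uv^{-1}$, which fixes $x$. The gallery $hg_k,\dots,hg_t=u$ leaves the positive side of a root $\beta$ only when $x(\beta)\ge0$. It ends on the positive side of $\alpha_i$, and $x(-\alpha_i)<0$. So it also begins on the positive side of $\alpha_i$.

Put $q=hg_kp_0$. Then $(\alpha_i,q)\ge\min_j(\alpha_j,p_0)>0$. By Step 2, both $(x,x)$ and $(x,q)$ are bounded. Fix a point $p$ of the fundamental chamber on the wall of $\alpha_i$. By \eqref{monotone} and Step 2, $(x,p)$ is bounded below.

Let $x'$ be the projection of $x$ to $\alpha_i^\perp$. Then
$$(x',x')=(x,x)-\frac{x(\alpha_i)^2}{(\alpha_i,\alpha_i)},\qquad (x',q)=(x,q)-\frac{x(\alpha_i)(\alpha_i,q)}{(\alpha_i,\alpha_i)}.$$
If $x(\alpha_i)$ is large, both numbers are negative, so $x'$ is a positive multiple of a point of $\HH$. The reverse Cauchy--Schwarz inequality then gives $(x,p)=(x',p)\le-\sqrt{-(x',x')}$. This bounds $x(\alpha_i)$.
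\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
Choose an integer $C\ge1$ for which Proposition \ref{bound} holds for every subdiagram, including $S$. We show that $N=(C!)^r$ is a saturation factor.

Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and let $\mu$ be a lattice point of $P_\lambda^w$. Let $P_k$ be the Demazure polytope of $\lambda$ and $s_{i_{k+1}}\cdots s_{i_l}$. Put $\mu_0=\mu$. Given $\mu_{k-1}\in P_{k-1}$, write $\alpha=\alpha_{i_k}$. Let $c_k$ be the least real number such that
\begin{equation}\label{choice}
c_k\ge\max\{0,-\langle\mu_{k-1},\alpha^\vee\rangle\}\qquad\text{and}\qquad\mu_k:=\mu_{k-1}+c_k\alpha\in P_k.
\end{equation}
The first condition says that $0\le c_k\le\langle\mu_k,\alpha^\vee\rangle$, so $c_k$ exists by \eqref{segments}. The process ends at $\mu_l=\lambda$. By \eqref{strings}, applied to $N\lambda$, it suffices to show that every $Nc_k$ is an integer.

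Call step $k$ \emph{free} if equality holds in the first condition of \eqref{choice}, and \emph{forced} otherwise. At a free step, $\mu_k$ is $\mu_{k-1}$ or $s_\alpha\mu_{k-1}$. At a forced step, $0<c_k<\langle\mu_k,\alpha^\vee\rangle$, and $\mu_k-\varepsilon\alpha\notin P_k$ for all $\varepsilon>0$.

\emph{There are at most $r$ forced steps.} Let $F_k$ be the smallest face of $P_k$ containing $\mu_k$. The polytope $P_{k-1}$ contains $F_k$ and $s_\alpha F_k$. Hence $\dim F_{k-1}\ge\dim F_k$ at a free step. At a forced step, $\alpha$ is not parallel to $F_k$. Moreover $P_{k-1}$ contains $\nu-c\alpha$ for all $\nu\in F_k$ near $\mu_k$ and all $c$ near $c_k$. Hence $\dim F_{k-1}>\dim F_k$.

\emph{A forced step multiplies denominators by at most $C$.} Suppose $\mu_{k-1}\in\lambda+\frac1nQ$. At a free step, $nc_k\in\Z$. Suppose the step is forced, and put $T=\{i_{k+1},\dots,i_l\}$, so that $P_k\subset\lambda+Q_T\otimes\R$. If $i_k\notin T$, then again $nc_k\in\Z$. Otherwise we work in the subdiagram $T$, with the word $i_{k+1},\dots,i_l$.

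There is a functional $y$ with $y(\alpha)>0$ whose minimum on $P_k$ is attained at $\mu_k$. Fix a $y$-play, with roots $\beta_j$. Let $D$ be the cone of functionals $x$ on $Q_T\otimes\R$ such that each $x(\beta_j)$ is zero or has the sign of $y(\beta_j)$. This rational cone is pointed, because the $\beta_j$ span $Q_T\otimes\R$. It contains $y$, so it has an extremal ray whose primitive generator $x$ satisfies $x(\alpha)>0$.

Every $y$-play is an $x$-play, and $x$ is tight because its ray is extremal. By Lemma \ref{face}, $\mu_k$ is a convex combination of points $u\lambda$ with $u\in U(x)$. Since $\langle\mu_k,\alpha^\vee\rangle>0$, one of these $u$ has $u^{-1}\alpha>0$. Proposition \ref{bound} gives $1\le x(\alpha)\le C$. Finally,
$$c_k\,x(\alpha)=x(u\lambda-\mu_{k-1})\in\tfrac1n\Z.$$

The two statements together show that $Nc_k\in\Z$ for all $k$.\qed

\section{Facets with wide gaps}\label{gaps}

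\begin{definition}
An \emph{$N$-gap} is a pair $(w,x)$, with $w\in W$ and $x\in Q^*$ primitive, such that
\begin{enumerate}[label=(\roman*)]
\item $x$ is nonnegative and not identically zero on $\Inv(w)$;
\item the inversions killed by $x$ span $\ker x$;
\item every nonzero value of $x$ on $\Inv(w)$ exceeds $N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{gaplemma}
If some subdiagram has an $N$-gap, then there are $\lambda,w,\mu$ as in Theorem \ref{main}(2).
\end{lemma}

\begin{proof}
Let $(w,x)$ be an $N$-gap for $T\subseteq S$, and let $j\notin T$. Then $\Inv(ws_j)=\Inv(w)\cup\{w\alpha_j\}$, and $w\alpha_j\in\alpha_j+Q_T$. Setting $x(w\alpha_j)=0$ gives an $N$-gap for $T\cup\{j\}$. So we may assume $T=S$.

Choose $\gamma\in Q$ with $x(\gamma)=1$. By (i), $\gamma$ differs from a positive multiple of $\sum_{\beta\in\Inv(w)}\beta$ by an element of $\ker x$. Add to $\gamma$ a large multiple of the sum of the inversions killed by $x$. By (ii), it becomes a combination of $\Inv(w)$ with all coefficients positive. For $1\le n\le N$ we have $x(n\gamma)=n$, so $n\gamma\notin M_w$ by (iii). Now apply Lemma \ref{vertex}.
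\end{proof}

\subsection{Orbits}
We need two facts about orbits.

\begin{lemma}\label{infinite}
Let $I$ be connected and infinite, and suppose $\gamma\in Q$ is not fixed by $W_I$. Then the orbit of $\gamma$ under any subgroup of finite index in $W_I$ is infinite.
\end{lemma}

\begin{proof}
Otherwise $W_I\gamma$ is finite, and a subgroup of finite index fixes its span pointwise. This span is $W_I$-stable and contains some $\alpha_i$ with $i\in I$. Since $I$ is connected, it contains $Q_I$. But the infinite group $W_I$ acts faithfully on $Q_I$.
\end{proof}

\begin{lemma}\label{directions}
Let $I$ be minimal infinite, let $\emptyset\neq K\subsetneq I$, and let $i\in I$. Let $\Gamma$ be a subgroup of finite index in $W_I$. Then the set $\{(gx_i)|_{Q_K}:g\in\Gamma\}$ has unbounded intersection with every nonempty open cone in $Q_K^*\otimes\R$.
\end{lemma}

\begin{proof}
In the affine case, translation by $\xi$ changes $x_i$ by $x_i(\delta)(\,\cdot\,,\xi)$. As the translation ranges over $\Gamma$, the restrictions of these functionals form a lattice of full rank in $Q_K^*\otimes\R$.

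In the strictly hyperbolic case, $x_i$ is a positive multiple of a point of $\HH$. Since $\Gamma$ is cocompact, the orbit $\Gamma x_i$ goes to infinity in the direction of every null ray on the boundary of $\HH$. The form is positive definite on $Q_K\otimes\R$. So every nonzero vector of this subspace is the orthogonal projection of a vector on such a ray.
\end{proof}

We also use the following observation. If $u$ is the shortest element of $uW_L$ and $c$ is a Coxeter element of $W_L$, then $\Inv(uc)$ contains a basis of $uQ_L$. Thus every coset $uW_L$ has a representative whose inversion set contains a basis of $uQ_L$. Likewise, every coset $W_Lu$ has a representative whose inversion set contains a basis of $Q_L$. We call such representatives \emph{full}.

Theorem \ref{main}(2) follows from Lemma \ref{gaplemma} and the next two propositions.

\subsection{Overlapping subdiagrams}

\begin{proposition}
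Let $I\ne J$ be minimal infinite subdiagrams with $K=I\cap J$ nonempty. Then $I\cup J$ has an $N$-gap for every $N$.
\end{proposition}

\begin{proof}
The set $K$ is proper in both $I$ and $J$, so $Q_K$ is positive definite and has a finite isometry group. By Lemma \ref{directions}, no subgroup of finite index in $W_I$ preserves $Q_K$. Hence there are infinitely many primitive sublattices $u^{-1}Q_K\subset Q_I$, and their Pl\"ucker coordinates are unbounded. We may therefore choose $u\in W_I$ and $B\subset I$, with $|B|=|K|$, such that the functionals
$$y_i=(ux_i)|_{Q_K}\qquad(i\in B)$$
generate a sublattice $\Lambda\subset Q_K^*$ of finite index $D>N^{|K|}$.

The classes of the $x_k$ with $k\in K$ generate $Q_K^*/\Lambda$. So one of them, say $x_k$, has order $c>N$. Apply Lemma \ref{directions} to the subgroup of $W_J$ that acts trivially on $Q_J^*/DQ_J^*$. We obtain an element $v$ of this subgroup with
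$$-(vx_k)|_{Q_K}=\sum_{i\in B}q_iy_i,\qquad q_i>N.$$
The left side has order $c$ modulo $\Lambda$. Thus $c$ is the least common denominator of the rational numbers $q_i$.

Define $x$ on $Q_{I\cup J}$ by
$$x=\sum_{i\in B}cq_i\,ux_i\ \text{ on }Q_I,\qquad x=-c\,vx_k\ \text{ on }Q_J.$$
The two formulas agree on $Q_K$. The integers $c$ and $cq_i$ have no common factor, so $x$ is primitive. Without changing $x$ or the $y_i$, we replace $u$ and $v$ by full representatives of $uW_{I\setminus B}$ and $vW_{J\setminus\{k\}}$.

Put $R=(-\Inv(u))\cup\Inv(v)$. The values of $x$ on $-\Inv(u)$ lie in $\sum_i\N cq_i$, and its values on $\Inv(v)$ lie in $\N c$. The latter are not all zero, since $vx_k\neq x_k$ once the $q_i$ are large. Any functional that kills $R\cap\ker x$ is a combination of the $ux_i$, $i\in B$, on $Q_I$, and is a multiple of $vx_k$ on $Q_J$. Since the $y_i$ are independent, it is a multiple of $x$. So $R\cap\ker x$ spans $\ker x$.

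The sets $\Inv(u)$ and $\Inv(v)$ are disjoint. Indeed, a common root would lie in $Q_K$ and be killed by $x$. It would then be killed by every $y_i$, which is impossible. Consequently
$$u\Inv(u^{-1}v)=\{\beta:u^{-1}\beta>0,\ v^{-1}\beta<0\}=R,$$
and $(u^{-1}v,\,u^{-1}x)$ is an $N$-gap.
\end{proof}

\subsection{Disjoint subdiagrams}

\begin{proposition}
Suppose a connected diagram contains two disjoint connected infinite subdiagrams $I$ and $J$. Then for every $N$, some subdiagram has an $N$-gap.
\end{proposition}

\begin{proof}
Enlarge $I$ along a shortest path to $J$, so that some $p\in I$ is adjacent to $J$. Order $J$ so that each vertex is adjacent to $p$ or to an earlier vertex, and apply the corresponding simple reflections to $\alpha_p$ in turn. We get a root $\beta\in W_J\alpha_p$ with $1\le x_j(\beta)\le b_0$ for all $j\in J$, for some constant $b_0$.

By Lemma \ref{infinite}, the orbit $W_I\alpha_p$ is infinite, and it is stable under negation. Choose $u\in W_I$ and $i\in I$ with
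$$a:=-x_i(u\alpha_p)>Nb_0.$$
The orbit of $\beta$ under the subgroup of $W_J$ acting trivially on $Q/aQ$ is also infinite. It consists of positive roots in $\alpha_p+Q_J$. So we can choose $v\in W_J$ and $j\in J$ with
$$b:=x_j(v^{-1}\alpha_p)>Nb_0,\qquad b\equiv x_j(\beta)\pmod a.$$
Then $d=\gcd(a,b)$ is at most $b_0$. The integers $c=b/d$ and $c'=a/d$ are coprime and exceed $N$. Replace $u$ and $v$ by full representatives of $W_{I\setminus\{i\}}u$ and $vW_{J\setminus\{j\}}$. This changes neither $a$ nor $b$.

Put $w=uvs_p$. The root $uv\alpha_p$ is positive, because it has a positive coordinate in $J$. Therefore
$$\Inv(w)=\Inv(u)\cup u\Inv(v)\cup\{uv\alpha_p\}.$$
We have $Q_{I\cup J}=Q_I\oplus uQ_J$. Define a primitive functional by
$$x=c\,x_i\ \text{ on }Q_I,\qquad x(u\alpha)=-c'\,x_j(v^{-1}\alpha)\ \text{ for }\alpha\in Q_J.$$
Its values on $\Inv(u)$ lie in $\N c$, and include $x(-u\alpha_p)=ca$. Its values on $u\Inv(v)$ lie in $\N c'$. Since $v\alpha_p-\alpha_p\in Q_J$,
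$$x(uv\alpha_p)=x(u\alpha_p)-c'x_j(\alpha_p-v^{-1}\alpha_p)=-ca+c'b=0.$$
As $u$ and $v$ are full, a functional that kills $\Inv(w)\cap\ker x$ is given by the same two formulas as $x$, with some constants in place of $c$ and $c'$. The last equation fixes the ratio of these constants. Thus $(w,x)$ is an $N$-gap for $I\cup J$.
\end{proof}

\section{Universality and complexity}\label{univ}

Let $M$ be a submonoid of $\Z$. We say that $w$ \emph{realizes} $M$ if there is a surjective homomorphism $\pi:Q\to\Z$ such that $\pi(M_w)=M$ and $\ker\pi$ is generated, as a group, by inversions of $w$.

\begin{lemma}\label{lift}
If $w$ realizes a submonoid $M\neq0$ of $\N$, then there are $\lambda$ and a lattice point $\mu$ of $P_\lambda^w$ such that $V_{n\lambda}^w(n\mu)\ne0$ exactly when $n\in M$.
\end{lemma}

\begin{proof}
Let $\tau$ be the sum of the inversions in $\ker\pi$, and choose $\gamma_0$ with $\pi(\gamma_0)=1$. If $n\in M$, then $n\gamma_0$ differs from an element of $M_w$ by an integer combination of those inversions. So $n(\gamma_0+t\tau)\in M_w$ for all large integers $t$. Since $M$ is finitely generated, one value of $t$ serves for all $n\in M$. For $\gamma=\gamma_0+t\tau$ we then have $n\gamma\in M_w$ if and only if $n\in M$. Now apply Lemma \ref{vertex}.
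\end{proof}

\subsection{An example of rank three}
Take the generalized Cartan matrix
$$\begin{pmatrix}2&-2&0\\-2&2&-2\\0&-2&2\end{pmatrix}$$
and coprime positive integers $a,b$. Form the word of length $b+1$ that alternates between $1$ and $2$ and ends in $2$. Follow it by the word $3,2,3,\dots$ of length $a$. The inversions are
$$\beta_k=\beta_0+k\delta\quad(0\le k\le b),\qquad\beta_{b+k}=\beta_b+k\delta'\quad(1\le k\le a),$$
where $\delta=\alpha_1+\alpha_2$ and $\beta_0,\delta,\delta'$ is a basis of $Q$. Send this basis to $0,a,-b$. We see that the word realizes $\N a+\N b$.

For $(a,b)=(2,3)$ we get $w=s_1s_2s_1s_2s_3s_2$. The vector $\gamma=11\alpha_1+7\alpha_2+\alpha_3$ is not in $M_w$, while $2\gamma=\beta_1+\beta_5$ and $3\gamma=\beta_0+\beta_4+\beta_5$.

\subsection{A simply-laced construction}
Let $E$ and $E'$ be disjoint finite sets, and attach an integer $m_e\geq 1$ to each $e\in E\cup E'$. Let $R$ be a finite set of relations
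\begin{equation}\label{relations}
\sum_{e\in A_\rho}m_e=\sum_{e\in B_\rho}m_e\qquad(\rho\in R),
\end{equation}
where $A_\rho\subseteq E$ and $B_\rho\subseteq E'$ are nonempty. Assume that they generate the group of all integer linear relations among the $m_e$.

Form the graph on $E\sqcup E'\sqcup R$ in which $\rho$ is joined to the elements of $A_\rho\cup B_\rho$. For $X=E,E',R$, let $s_X$ be the product of the commuting reflections indexed by $X$. Put
$$w=s_R\,s_E\,s_R\,s_{E'}\,s_R.$$
The five blocks of this word contribute the roots
\begin{gather*}
\alpha_\rho,\qquad\varepsilon_e\in\alpha_e+Q_R\ \ (e\in E),\qquad\kappa_\rho=-\alpha_\rho+\sum_{e\in A_\rho}\varepsilon_e,\\
\varepsilon_e\in\alpha_e+Q_{R\cup E}\ \ (e\in E'),\qquad\zeta_\rho=-\kappa_\rho+\sum_{e\in B_\rho}\varepsilon_e.
\end{gather*}
Each has a positive coordinate. So the word is reduced, and these roots are its inversions.

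The $\alpha_\rho$ and the $\varepsilon_e$ form a basis of $Q$. Define $\pi(\alpha_\rho)=0$ and $\pi(\varepsilon_e)=m_e$. Then $\pi(\kappa_\rho)=\sum_{e\in A_\rho}m_e$ and $\pi(\zeta_\rho)=0$. Hence $\pi(M_w)=\sum_e\N m_e$. By the assumption on $R$, the inversions $\alpha_\rho$ and $\zeta_\rho$ generate $\ker\pi$.

Given positive integers $a_1,\dots,a_m$, suitable data can be produced in polynomial time. Compute a basis of the lattice of relations among the $a_j$ \cite[Chapter 5]{Sch}, and let its entries be less than $2^L$ in absolute value. Let each of $E$ and $E'$ contain two elements of value $2^ka_j$, for every $j$ and every $0\le k\le L$. Take relations of three kinds:
\begin{enumerate}[label=(\roman*)]
\item each copy of $2^ka_j$ in $E$ equals each copy in $E'$;
\item the two copies of $2^ka_j$ in $E$ add up to a copy of $2^{k+1}a_j$ in $E'$, for $k<L$;
\item each basis relation, with its coefficients expanded in binary, its positive part placed in $E$ and its negative part placed in $E'$.
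\end{enumerate}
These generate all relations. If the $a_j$ have no common factor, the resulting $w$ realizes $\sum_j\N a_j$.

\begin{proof}[Proof of Theorem \ref{universal}]
(1) Write $M=dM'$, where $M'$ generates $\Z$. If $d=1$, apply the construction and Lemma \ref{lift}.

For $d>1$, we first produce $w''$ and $\gamma''$ such that $n\gamma''\in M_{w''}$ exactly when $d\mid n$. Use the same graph and word, with $E=\{e_1,\dots,e_d,f\}$, $E'=\{f_1,\dots,f_d,e\}$, and with the pairs $(A_\rho,B_\rho)$ equal to
$$(\{e_k\},\{e\}),\qquad(\{f\},\{f_k\}),\qquad(\{e_1,\dots,e_d\},\{f_1,\dots,f_d\}).$$
Let $G$ be the quotient of the root lattice by the $\alpha_\rho$ and $\zeta_\rho$. It is generated by the classes of $\varepsilon_e$ and $\varepsilon_f$, subject only to $d\varepsilon_e=d\varepsilon_f$. The image of $M_{w''}$ is $\N\varepsilon_e+\N\varepsilon_f$, which contains $n(\varepsilon_e-\varepsilon_f)$ exactly when $d\mid n$. So we may take
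$$\gamma''=\varepsilon_e-\varepsilon_f+t\sum_\rho(\alpha_\rho+\zeta_\rho)$$
with $t$ large.

Now choose $n_0$ such that $M$ contains all multiples of $d$ greater than $n_0$. The monoid $\widetilde M=M\cup\{n:n>n_0\}$ generates $\Z$, and $M=\widetilde M\cap d\N$. The construction and the proof of Lemma \ref{lift} give $w'$ and $\gamma'$ such that $n\gamma'\in M_{w'}$ exactly when $n\in\widetilde M$. On the disjoint union of the two graphs, put $w=w'w''$ and $\gamma=\gamma'+\gamma''$. Then $n\gamma\in M_w$ exactly when $n\in M$, and Lemma \ref{vertex} finishes the proof.

(2) Iterating \eqref{strings} along the word certifies a weight by a sequence of nonnegative integers whose sum is $\op{ht}(\lambda-\mu)$. So the problem is in NP.

It is NP-complete to decide whether a positive integer $n$ lies in $\sum_j\N a_j$ \cite{Lue}, and we may assume that the $a_j$ have no common factor. Construct $w$ and $\pi$ as above, and compute $\gamma_0\in Q$ with $\pi(\gamma_0)=n$. Choose $e_j\in E$ of value $a_j$, and put $\tau=\sum_\rho(\alpha_\rho+\zeta_\rho)$.

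If $n=\sum n_ja_j$ with $n_j\in\N$, then $n_j\le n$. So $\gamma_0-\sum n_j\varepsilon_{e_j}$ is an element of $\ker\pi$ of polynomial bit size. The same is true, in every case, of $a_1\gamma_0-n\varepsilon_{e_1}$. A solvable system of linear Diophantine equations has a solution of polynomially bounded size \cite[Chapter 5]{Sch}. We can therefore compute an integer $t$ of polynomial bit size such that all these vectors are combinations of the $\alpha_\rho$ and $\zeta_\rho$ with integer coefficients in $[-t,t]$.

Put $\gamma=\gamma_0+t\tau$. Then $a_1\gamma\in M_w$, and $\gamma\in M_w$ if and only if $n\in\sum_j\N a_j$. Choose $\lambda$ with all coordinates equal to $1+\op{ht}(-w^{-1}\gamma)$, and put $\mu=w\lambda+\gamma$. By Lemma \ref{vertex}, $V_\lambda^w(\mu)\ne0$ if and only if $n\in\sum_j\N a_j$. This is a polynomial-time reduction, and it produces only lattice points of $P_\lambda^w$.
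\end{proof}

\begin{thebibliography}{FMSD}

\bibitem[ARY]{ARY} A. Adve, C. Robichaux and A. Yong, \emph{An efficient algorithm for deciding vanishing of Schubert polynomial coefficients}, Adv. Math. 383 (2021).

\bibitem[BJK1]{BJK} M. Besson, S. Jeralds and J. Kiers, \emph{Weight polytopes and saturation of Demazure characters}, arXiv preprint, 2022.

\bibitem[BJK2]{BJKaff} M. Besson, S. Jeralds and J. Kiers, \emph{Affine Demazure weight polytopes and twisted Bruhat orders}, arXiv preprint.

\bibitem[BJK3]{BJKred} M. Besson, S. Jeralds and J. Kiers, \emph{Reduction rules for Demazure modules}, arXiv:2602.13966.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem[FMSD]{FMSD} A. Fink, K. M\'esz\'aros and A. St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018).

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

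\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KM]{KM} M. Kapovich and J. J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008).

\bibitem[Kum]{Kum} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.

\bibitem[Lue]{Lue} G. S. Lueker, \emph{Two NP-complete problems in nonnegative integer programming}, Technical Report 178, Princeton University, 1975.

\bibitem[MTY]{MTY} C. Monical, N. Tokcan and A. Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. 25 (2019).

\bibitem[Res]{Res} N. Ressayre, \emph{On the tensor semigroup of affine Kac--Moody Lie algebras}, J. Amer. Math. Soc. 35 (2022).

\bibitem[Sch]{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

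\bibitem[Ye]{Ye} J. Y. Ye, \emph{Partitions of canonical bases}, arXiv:2608.24028.

\end{thebibliography}

\end{document}
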